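\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,textcomp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mathord{\lbrack}_{#1}}
\newcommand{\cl}[1]{\mathord{\rbrack}_{#1}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\ct}{\text{\textcent}}
\newcommand{\RL}{\mathcal{R}}
\newcommand{\DR}{\mathcal{D}}
\newcommand{\snext}{\mathsf{next}}
\newcommand{\seval}{\mathsf{eval}}
\newcommand{\sacc}{\mathsf{acc}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\out}{out}

\title{A Short Proof that Regular Expressions with Backreferences\\ Describe Indexed Languages}
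\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{rewb} is a regular expression that can capture a substring and later ask for a copy of it. Nogami and Terauchi proved that the language of any rewb is recognized by a nested stack automaton, and is therefore indexed. We give a short proof of their theorem. We write down an indexed grammar with six rule schemes and verify it by a single induction, whose step is one displayed derivation. The same rules also give the sharper known bound, the class of EDT0L languages. Finally, we run the rules on a nested stack automaton whose substacks are all empty, so that the automaton form of the theorem is obtained directly as well. The only outside result needed for the grammar and the automaton is that regular expressions can be converted into finite automata.
\end{abstract}

\section{Introduction}\label{sec:intro}

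A \emph{rewb}, or regular expression with backreferences, has two constructs besides the classical ones. A \emph{capture} $(_i\,\alpha\,)_i$ records the string matched by $\alpha$, and a \emph{reference} $\bs i$ matches the string most recently recorded under the label $i$. Labels may be reused, and captures may contain references.

\begin{example}\label{ex:intro}
The rewb $(_1 a^\ast)_1\,(_2\, b\,\bs 1)_2\,(_1 c)_1\,\bs 2$ describes $\{a^n\,ba^n\,c\,ba^n \mid n\ge 0\}$. By the time $\bs 2$ is reached, label $1$ holds $c$. Nevertheless $\bs 2$ matches $ba^n$ and not $bc$, because the inner $\bs 1$ is resolved at the place where it stands.
\end{example}

The main theorem of Nogami and Terauchi~\cite{NT23} states that the language of every rewb is recognized by a one-way nondeterministic nested stack automaton (NSA). Since these automata are equivalent to indexed grammars~\cite{Aho68,Aho69}, this is the same as saying that the language is indexed. We know of two earlier proofs, and each must keep track of some auxiliary information. The original one manages the return addresses of a recursive procedure. The later one~\cite{NT24} maintains the content of every label together with the set of open captures, and reaches the indexed languages through two further grammar formalisms.

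Our observation is that none of this information is needed if the record of a match, written with its references unexpanded, is read \emph{from right to left}. To expand a reference $i$, walk left to the end of the nearest capture labeled $i$, and then keep walking left to its beginning, copying each letter on the way. Searching and copying go in the same direction, so both amount to popping a stack. Moreover, when an inner reference is popped, what remains of the stack is precisely the part of the record against which it must be resolved. An indexed grammar hands this remainder to the inner reference automatically.

We obtain new proofs of the following statements, with no restriction on the rewb $\alpha$.
\begin{enumerate}
\item[(a)] An indexed grammar generates $L(\alpha)$. (Section~\ref{sec:grammar}, Theorem~\ref{thm:grammar})
\item[(b)] $L(\alpha)$ is even an EDT0L language. (Section~\ref{sec:grammar}, Corollary~\ref{cor:edtol})
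\item[(c)] An NSA recognizes $L(\alpha)$. (Section~\ref{sec:nsa}, Theorem~\ref{thm:nsa})
\end{enumerate}
Given Aho's equivalence, (a) is already the whole theorem. We prove (c) directly as well, which shows that no difficulty has been moved into that equivalence.

Section~\ref{sec:related} compares our argument with earlier ones, and Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:grammar} and~\ref{sec:nsa} contain the proofs in full, and Section~\ref{sec:conc} has closing remarks.

\section{Related Work}\label{sec:related}

We begin with work on rewbs. We use the semantics by ref-words, due to Schmid~\cite{Sch16} and to Freydenberger and Schmid~\cite{FS19}, in the form adopted in~\cite{NT23}. Rewb languages are context-sensitive, and their class is incomparable with that of the context-free languages~\cite{CSY03,BM23}.

The closest earlier work is~\cite{NT23} itself (see~\cite{NT25} for the journal version), from which we take the idea of storing an unexpanded ref-word on a stack. The automaton of~\cite{NT23} resolves references while the ref-word is still being written. It searches leftward, compares rightward, and then returns to a caller whose state was saved in a substack. Its seventeen rule schemes are verified by means of lemmas on prefixes of ref-words, an extended step relation, an induction on nested calls, and one more induction for each of the two inclusions.

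The same authors later showed that rewb languages are generated by unary parallel multiple context-free grammars~\cite{NT24}, which gives the simplest earlier proof known to us. Their grammar keeps one string per label and appends each new piece of text to all the captures that are open. The proof characterizes these strings inductively, and shows that the state of a suitable finite automaton determines the set of open captures. To conclude that the language is indexed, one then cites the equivalence of these grammars with EDT0L systems~\cite{NS00} and the inclusion of EDT0L in the indexed languages~\cite{Sal74}. Our grammar keeps neither the strings nor the set of open captures, and it needs neither translation.

We turn to the standard devices that we borrow. Pushing a control word on the index stack and then popping it in every branch is the classical way to simulate ET0L systems by indexed grammars (cf.~\cite{Sal74}). Initializing each label by an empty capture is folklore (see, e.g.,~\cite{Uez24}), and calling the whole match ``capture $0$'' is a convention of regular expression libraries. Keeping the pending part of a derivation in substacks goes back to Aho~\cite{Aho69}, and the automaton of Section~\ref{sec:nsa} works much like van Leeuwen's checking-stack pushdown automata~\cite{vL76}. What we add is the right-to-left evaluation of ref-words and the proofs that result from it.

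\section{Preliminaries}\label{sec:prelim}

Fix a finite alphabet $\Sigma$ of \emph{terminals} and labels $1,\dots,k$, where $k\ge0$.

\begin{definition}
\emph{Rewbs} are given by
\[
\alpha ::= \emptyset \mid \eps \mid a \mid \bs i \mid \alpha\alpha \mid \alpha+\alpha \mid \alpha^\ast \mid (_i\,\alpha\,)_i ,
\]
where $a\in\Sigma$, $i$ is a label, and in $(_i\,\alpha\,)_i$ the label $i$ does not occur in $\alpha$. Reading $\bs i$, $(_i$ and $)_i$ as new letters $i$, $\op i$ and $\cl i$ turns $\alpha$ into an ordinary regular expression. Its language is denoted by $\RL(\alpha)$, and its words are called \emph{ref-words}.
\end{definition}

We call the letters $i$ \emph{references} and the letters $\op i,\cl i$ \emph{brackets}. A word is \emph{well-formed} if, for each label $i$, deleting all letters other than $i,\op i,\cl i$ leaves a word in $(\op i\,\cl i+i)^\ast$. Every ref-word is well-formed, since this property survives concatenation and the enclosing of a word in brackets whose label it does not contain.

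\begin{definition}
The \emph{dereferencing function} $\DR$ treats the references of a well-formed word from left to right. It replaces each reference $i$ by the terminals that currently stand between the nearest $\op i$ to its left and the next $\cl i$ after that bracket. If there is no $\op i$ to its left, the reference is \emph{unbound} and is replaced by $\eps$. At the end, $\DR$ deletes all brackets. The language of $\alpha$ is $L(\alpha)=\{\DR(v)\mid v\in\RL(\alpha)\}$.
\end{definition}

We restate this in terms of positions. Let $x_1\cdots x_n$ be well-formed, let $x_p=i$ be a bound reference, and let $l$ and $r$ be the positions of the two brackets used for it. By well-formedness,
\begin{equation}\label{eq:lr}\tag{A}
x_r\text{ is the last }\cl i\text{ before }x_p,\qquad x_l\text{ is the last }\op i\text{ before }x_r .
\end{equation}
The \emph{source} of $p$ is $\src(p)=\{l+1,\dots,r-1\}$. An unbound reference has the empty source. The \emph{value} $\val(p)\in\Sigma^\ast$ of any position $p$ is the string into which $\DR$ turns $x_p$. For a set $M$ of positions, $\val(M)$ is the concatenation of their values from left to right. When $\DR$ reaches a reference, all references in its source have already been replaced. Hence
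\begin{equation}\label{eq:val}\tag{B}
\val(p)=\begin{cases}
x_p & \text{if $x_p$ is a terminal,}\\
\eps & \text{if $x_p$ is a bracket,}\\
\val(\src(p)) & \text{if $x_p$ is a reference,}
\end{cases}
\end{equation}
and $\DR(x_1\cdots x_n)=\val(\{1,\dots,n\})$.

\begin{example}
In the ref-word $\op1\,a\,\cl1\,\op2\,b\,1\,\cl2\,\op1\,c\,\cl1\,2$ of Example~\ref{ex:intro}, we have $\src(6)=\{2\}$ and $\src(11)=\{5,6\}$. Thus $\val(6)=a$ and $\val(11)=ba$, and $\DR$ returns $abacba$.
\end{example}

Next come the two target models.

\begin{definition}[\cite{Aho68}, in the form of \cite{HU79}]
An \emph{indexed grammar} has finite sets of nonterminals, indices and rules, and a start nonterminal $A_0$. In a derivation, each occurrence of a nonterminal $A$ carries a stack $\sigma$ of indices. We write it $A\st\sigma$, with the top of the stack on the right. For a string $\beta$ of terminals and nonterminals, $\beta\st\sigma$ is obtained by giving each nonterminal of $\beta$ the stack $\sigma$. A rule has one of the forms
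\[
A\st\sigma\to\beta\st\sigma,\qquad A\st\sigma\to B\st{\sigma x},\qquad A\st{\sigma x}\to\beta\st\sigma,
\]
where $A,B$ are nonterminals, $x$ is an index and $\sigma$ stands for an arbitrary stack. A step $\Rightarrow$ rewrites one occurrence of a nonterminal by a rule. The terminal strings derivable from $A_0\st\eps$ form an \emph{indexed language}.
\end{definition}

Distinct occurrences are rewritten independently, so it suffices to consider leftmost derivations. The following model is used only in Section~\ref{sec:nsa}.

\begin{definition}[\cite{Aho69}, in the notation of \cite{NT23}]
An \emph{NSA} is a nondeterministic finite control with a one-way input and a stack with a pointer. The stack is initially $\#\underline{Z_0}\$$, where underlining shows the scanned symbol. A symbol followed by $\$$ is a \emph{top}. A move depends on the state, the scanned symbol and whether that symbol is a top. It may change the state and may consume a specified input letter. It may also do one of the following:
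\begin{enumerate}
\item[(i)] replace a scanned top, other than $\#$ or $\ct$, by a string of stack symbols, the pointer staying at the top;
\item[(ii)] move the pointer one place, but not left from $\#$ or right from a top;
\item[(iii)] create a \emph{substack} $\ct\gamma\$$ just left of the scanned symbol and go to its top, which for $\gamma=\eps$ turns $\cdots\underline{Z}\cdots$ into $\cdots\underline{\ct}\,\$\,Z\cdots$;
\item[(iv)] destroy an empty substack, turning $\cdots\underline{\ct}\,\$\,Z\cdots$ into $\cdots\underline{Z}\cdots$.
\end{enumerate}
An input is accepted if some run consumes it and ends in a final state with no substack left.
\end{definition}

\section{Six rule schemes generate the language of a rewb}\label{sec:grammar}

Our grammar first pushes a ref-word on its index stack and then evaluates it by popping. To avoid special cases, we put an empty capture for every label in front of the ref-word, and we enclose the ref-word in a capture with a new label $0$. Evaluating the whole word then becomes the same task as evaluating one reference. Given a rewb $\alpha$, let
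\[
K=\{\,\op1\,\cl1\cdots\op k\,\cl k\;\op0\,v\,\cl0 \mid v\in\RL(\alpha)\,\}.
\]
This is a regular language over $\Delta=\Sigma\uplus\{i,\op i,\cl i\mid 0\le i\le k\}$. For $u\in K$, the word $u0$ is well-formed and all its references are bound. Let $\out(u)$ be the value of its last position.

\begin{lemma}\label{lem:pad}
$L(\alpha)=\{\out(u)\mid u\in K\}$.
\end{lemma}
\begin{proof}
Let $u$ arise from $v\in\RL(\alpha)$. In $u0$, a reference that was bound in $v$ keeps its source, and one that was unbound still has an empty source. By~\eqref{eq:val}, the letters of $v$ keep their values. They form the source of the final $0$, so $\out(u)=\DR(v)$.
\end{proof}

\begin{theorem}\label{thm:grammar}
For every rewb $\alpha$, some indexed grammar generates $L(\alpha)$.
\end{theorem}

Take any finite automaton for $K$ without $\eps$-transitions, with states $Q$, start state $q_0$ and final states $F$. The nonterminals of the grammar $G_\alpha$ are the states in $Q$ together with $S_i$ (\emph{seek}) and $C_i$ (\emph{copy}) for $0\le i\le k$. The start nonterminal is $q_0$, and the indices are copies of the letters of $\Delta$. Put $h(a)=a$ for a terminal $a$, $h(b)=\eps$ for a bracket $b$, and $h(j)=S_j$ for a reference $j$. The rules, for $x\in\Delta$ and $0\le i\le k$, are:
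\[
\begin{array}{c@{\qquad}r@{\;\to\;}l@{\qquad}l}
(1)& q\st\sigma & q'\st{\sigma x} & \text{for each transition }q\xrightarrow{x}q',\\[2pt]
(2)& q\st\sigma & S_0\st\sigma & \text{for }q\in F,\\[2pt]
(3)& S_i\st{\sigma x} & S_i\st\sigma & \text{for }x\ne\cl i,\\[2pt]
(4)& S_i\st{\sigma\,\cl i} & C_i\st\sigma, & \\[2pt]
(5)& C_i\st{\sigma x} & C_i\st\sigma\;h(x)\st\sigma & \text{for }x\ne\op i,\\[2pt]
(6)& C_i\st{\sigma\,\op i} & \eps. &
\end{array}
\]
Rules (1) and (2) choose a word of $K$. Rules (3) and (4) find the end of the nearest capture labeled $i$, and rules (5) and (6) copy that capture. Each copied letter is placed to the left of those copied before it, so the letters come out in their original order.

\begin{lemma}\label{lem:key}
Let $u\in K$ and $u0=x_1\cdots x_n$. For each position $p$, the only terminal string derivable from $t_p=h(x_p)\st{x_1\cdots x_{p-1}}$ is $\val(p)$, and it is derivable.
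\end{lemma}
\begin{proof}
We use induction on $p$. If $x_p$ is a terminal or a bracket, then $t_p=\val(p)$. Let $x_p=i$ be a reference, with $l<r<p$ as in~\eqref{eq:lr}. Then
\begin{align*}
t_p=S_i\st{x_1\cdots x_{p-1}}
&\Rightarrow_{(3)}^\ast S_i\st{x_1\cdots x_r}
\Rightarrow_{(4)} C_i\st{x_1\cdots x_{r-1}}\\
&\Rightarrow_{(5)}^\ast C_i\st{x_1\cdots x_l}\;t_{l+1}\cdots t_{r-1}
\Rightarrow_{(6)} t_{l+1}\cdots t_{r-1}.
\end{align*}
Each step rewrites the leftmost nonterminal by the only rule that applies to it. So $t_p$ derives the same terminal strings as $t_{l+1}\cdots t_{r-1}$. By the induction hypothesis there is exactly one, namely $\val(l+1)\cdots\val(r-1)$, and this is $\val(p)$ by~\eqref{eq:val}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
A derivation of a terminal string from $q_0\st\eps$ begins with some uses of (1) and one use of (2). The forms reachable in this way are exactly the $S_0\st u$ with $u\in K$. By Lemma~\ref{lem:key} with $p=n$, the form $S_0\st u$ derives $\out(u)$ and no other terminal string. By Lemma~\ref{lem:pad}, $G_\alpha$ generates $L(\alpha)$.
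\end{proof}

As noted in~\cite{NT23}, the inclusion is proper: every context-free language is indexed~\cite{Aho68}, and some context-free language is described by no rewb~\cite{BM23}.

The grammar also yields the sharper bound of~\cite{NT24}. We use Asveld's description of EDT0L languages~\cite{Asv77}, as stated in~\cite[Definition~1]{CDE15}. A language $L\subseteq\Sigma^\ast$ is \emph{EDT0L} if it has the form
\[
L=\{(\varphi_{x_1}\circ\cdots\circ\varphi_{x_m})(X)\mid x_1\cdots x_m\in R\},
\]
where $R$ is a regular language, the $\varphi_x$ are endomorphisms of $\Omega^\ast$ for a finite alphabet $\Omega\supseteq\Sigma$, and $X\in\Omega$.

\begin{corollary}\label{cor:edtol}
For every rewb $\alpha$, the language $L(\alpha)$ is EDT0L.
\end{corollary}
\begin{proof}
Let $\varphi_x$ fix the terminals and send each $S_i$ and $C_i$ to the right side, without stacks, of its unique rule that pops $x$. By this uniqueness, $\beta\st{\sigma x}$ and $\varphi_x(\beta)\st\sigma$ derive the same terminal strings, for any string $\beta$ over these symbols. So for $u=x_1\cdots x_m\in K$, the form $(\varphi_{x_1}\circ\cdots\circ\varphi_{x_m})(S_0)\st\eps$ derives $\out(u)$, as $S_0\st u$ does. No rule applies to this form, so it equals $\out(u)$. Take $R=K$ and $X=S_0$.
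\end{proof}

\section{An NSA needs only empty substacks to recognize it}\label{sec:nsa}

In the proof of Lemma~\ref{lem:key}, the terms $t_p$ that wait to be expanded always stand in increasing order of $p$. An automaton therefore needs to remember only the \emph{set} of waiting positions. It keeps $u$ on its stack and \emph{marks} a position by creating an empty substack $\ct\$$ just left of it. It always serves the leftmost mark, so it never has to cross one.

\begin{theorem}\label{thm:nsa}
For every rewb $\alpha$, some NSA that creates only empty substacks recognizes $L(\alpha)$.
\end{theorem}

The automaton $A_\alpha$ has stack alphabet $\Delta\uplus\{Z_0\}$. Its states are the nonterminals of $G_\alpha$ and three further states $\snext$, $\seval$ and $\sacc$. It starts in $q_0$, and $\sacc$ is its only final state. In the following table, $x$ ranges over $\Delta$.
\begin{center}
\begin{tabular}{cllll}
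 & state & scanned symbol & action & new state\\ \hline
$(1')$ & $q\in Q$ & the top & push $x$, if $q\xrightarrow{x}q'$ & $q'$\\
$(2')$ & $q\in F$ & the top & none & $S_0$\\
$(3')$ & $S_i$ & $x\ne\cl i$ & move left & $S_i$\\
$(4')$ & $S_i$ & $\cl i$ & move left & $C_i$\\
$(5')$ & $C_i$ & $x\ne\op i$ & create an empty substack & $C_i$\\
       & $C_i$ & $\ct$ & move left & $C_i$\\
$(6')$ & $C_i$ & $\op i$ & none & $\snext$\\ \hline
$(7')$ & $\snext$ & $x\ne\cl 0$ & move right & $\snext$\\
       & $\snext$ & $\ct$ & destroy the substack & $\seval$\\
       & $\snext$ & $\cl 0$ & none & $\sacc$\\
$(8')$ & $\seval$ & a terminal $a$ & consume $a$ from the input & $\snext$\\
       & $\seval$ & a bracket & none & $\snext$\\
       & $\seval$ & a reference $j$ & none & $S_j$
\end{tabular}
\end{center}
Rules $(1')$--$(6')$ are rules (1)--(6) with marking in place of copying. Rule $(7')$ fetches the leftmost mark, and rule $(8')$ plays the part of $h$. Once a word $u\in K$ has been pushed, the only tops are the symbols $\ct$ and the last letter $\cl0$ of $u$, so all these moves are legal.

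Fix $u\in K$ and write $u0=x_1\cdots x_n$. We say that $A_\alpha$ is \emph{at rest with} $M$ if its state is $\snext$, its stack is $\#Z_0u\$$ with exactly the positions in $M$ marked, and it scans a position of $u$ smaller than every element of $M$.

\begin{lemma}\label{lem:marks}
From rest with $M$, the automaton can reach $\sacc$ while consuming $w$ if and only if $w=\val(M)$. No substack is then left.
\end{lemma}
\begin{proof}
We use induction on the weight $\sum_{p\in M}2^p$. At most one rule applies at any time, so all the moves below are forced. If $M=\emptyset$, rule $(7')$ leads to $\sacc$ and consumes nothing. Otherwise it removes the mark of $p=\min M$ and enters $\seval$ at $p$. Let $M'=M\setminus\{p\}$, so that $\val(M)=\val(p)\val(M')$.

If $x_p$ is a terminal or a bracket, the automaton must consume $\val(p)$, and it is then at rest with $M'$. If $x_p$ is a reference, then by~\eqref{eq:lr} rules $(3')$--$(6')$ walk left over unmarked positions, mark exactly $\src(p)$, and stop at position $l$. The automaton has consumed nothing and is at rest with $\src(p)\cup M'$. Since $\src(p)\subseteq\{1,\dots,p-1\}$, this set has smaller weight than $M$, and its value is $\val(M)$ by~\eqref{eq:val}. In both cases the induction hypothesis gives the claim.
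\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsa}]
An accepting run first pushes a word $u\in K$ by $(1')$ and $(2')$, and every $u\in K$ can be pushed. Rules $(4')$--$(6')$ then bring the automaton to rest with $\src(n)$, whose value is $\out(u)$. No input has been consumed so far. By Lemmas~\ref{lem:marks} and~\ref{lem:pad}, $A_\alpha$ recognizes $L(\alpha)$.\footnote{In the formal definition of~\cite{NT23}, every move inspects an input letter, even if it does not consume it. Read literally, this forbids moves after the input is exhausted. The theorem also holds under that convention, by the usual postponement of the last letter. Add a second copy of the states that has only the nonconsuming moves. Give each move that consumes a letter $a$ a variant that merely inspects $a$ and enters the second copy. From the copy of $\sacc$, consume one letter and enter a new state that has no moves and replaces $\sacc$ as the final state. This automaton accepts $L(\alpha)\setminus\{\eps\}$. If $\eps\in L(\alpha)$, also add a new start state that is final and has the same outgoing moves as $q_0$.}
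\end{proof}

\section{Conclusions}\label{sec:conc}

Read from right to left, a ref-word can be dereferenced by the four popping rules (3)--(6), which depend only on the alphabet and the number of labels. From them we obtained an indexed grammar (Theorem~\ref{thm:grammar}), an EDT0L description (Corollary~\ref{cor:edtol}) and an NSA (Theorem~\ref{thm:nsa}) for an arbitrary rewb. The proofs use only that $\RL(\alpha)$ is a regular set of well-formed words, so they apply unchanged when captures with different labels overlap without being nested. We have not revisited the separate results of~\cite{NT23} on stack languages and nonerasing stack languages.

\end{document}
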